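\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sa}{\mathrm{sa}}
\numberwithin{equation}{section}
\title[Single generation of crossed products]
{Single generation of crossed products by groups with free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\Gamma$ be a countable group which is linear and nonamenable, or
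acylindrically hyperbolic. We prove that $D\rtimes_r\Gamma$ is singly
generated for every action of $\Gamma$ on every separable unital
$C^*$-algebra $D$. For an arbitrary countable group containing $\F_2$,
we obtain the same conclusion for all free actions on compact metrizable
spaces. No minimality, Rokhlin property, or comparison is assumed. The
underlying result is that a separable unital $C^*$-algebra is singly
generated if it is generated by a set of unitaries which is connected
through free Haar pairs.
\end{abstract}
\maketitle

\section{Introduction}

Kadison's generator problem for von Neumann algebras with separable
predual was recently solved affirmatively by OpenAI \cite{OpenAI}. For
separable $C^*$-algebras, the task is to find the right hypotheses:
$C(S^2)$ has no single generator, and neither does a certain simple
unital AH algebra \cite{ELNcounter}. On the positive side, Thiel and
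Winter settled the unital $\mathcal Z$-stable case \cite{TW}. Elliott,
Li, and Niu found a generator of $C_r^*(\F_2)$ \cite{ELNF2}, and
Shlyakhtenko showed that $C_r^*(\F_\infty)$ is finitely generated
\cite{Sh}. More generally, a separable unital algebra with tracial
states is singly generated if it has strict comparison by these states
and contains $\mathcal Z$ unitally \cite{ELNcomparison}.

The available results for crossed products also rest on comparison.
Elliott, Li, and Niu \cite{ELN} treat free minimal actions of finitely
generated amenable groups with the uniform Rokhlin property and Cuntz
comparison of open sets. Bouwen, Castillejos, and Curda \cite{BCC} treat
crossed products of the Cantor set which have a faithful trace, provided
that some subgroup gives a simple monotracial crossed product with
strict or dynamical comparison. We show that, for a large class of
nonamenable groups, nothing has to be assumed about the action, and the
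coefficient algebra need not be commutative.

Two elements of a group form a \emph{free pair} if they freely generate
a copy of $\F_2$. Two unitaries form a \emph{free pair} if they are the
canonical generators of a copy of $C_r^*(\F_2)$. A set of group
elements, or of unitaries, is \emph{freely connected} if it has at least
two elements and becomes a connected graph when its free pairs are taken
as edges.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable group having a subnormal subgroup which is
generated by a freely connected set. Then $D\rtimes_r\Gamma$ is singly
generated for every action of $\Gamma$ on every separable unital
$C^*$-algebra $D$.
\end{theorem}

The usual ping-pong arguments verify this hypothesis.

\begin{corollary}\label{cor:groups}
The conclusion of Theorem~\ref{thm:main} holds if some subnormal
subgroup of the countable group $\Gamma$ has a quotient which
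\begin{enumerate}
\item is a nonamenable linear group, over any field, or
\item acts isometrically on a geodesic hyperbolic space with two
independent loxodromic elements.
\end{enumerate}
In particular, a countable linear group $\Gamma$ is nonamenable if and
only if $C(X)\rtimes_r\Gamma$ is singly generated for every compact
metrizable $\Gamma$-space $X$.
\end{corollary}

This covers all countable acylindrically hyperbolic groups, the groups
$\mathrm{SL}_n(\Z)$ and $\Z^n\rtimes\mathrm{SL}_n(\Z)$ for $n\geq2$, and
$H\times\F_2$, $H\wr\F_2$, and $\F_2\wr H$ for every countable group
$H$. The algebra $D$ may be nonexact and need not be finitely generated.
Even for $D=\mathbb C$, the resulting algebras can fail strict
comparison (Remark~\ref{rem:comparison}). For free actions, one free
subgroup is enough.

\begin{theorem}\label{thm:free}
Let $\Gamma$ be a countable group containing $\F_2$, acting freely on a
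compact metrizable space $X$. Then $C(X)\rtimes_r\Gamma$ is singly
generated.
\end{theorem}

Both theorems come from a slight strengthening of the following
criterion.

\begin{theorem}\label{thm:criterion}
A separable unital $C^*$-algebra which is generated by a freely
connected set of unitaries is singly generated.
\end{theorem}

Freeness is required only for adjacent unitaries. Their joint relations
are otherwise arbitrary, and the algebra may have many traces or none.

We first work inside a reduced free product $C_r^*(\Z*\Lambda)$. We show
that it is generated by one suitable unitary from each factor, together
with one self-adjoint element of an \emph{arbitrarily small} hereditary
subalgebra (Corollary~\ref{cor:product}). It follows that one member of
a free pair can be recovered from the other using data of arbitrarily
small support. Small spectral supports can be moved along free pairs.
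Thus the data for all the edges of a freely connected set fit into a
part of one generator of $C_r^*(\F_2)$ which has been left vacant.

The perturbation of a unitary along a long word in Section~3, and the
use of Baire's theorem to exploit it, are due to \cite{OpenAI} in the
tracial $2$-norm. Perturbations which are small in operator norm appear
in \cite{Sh,ELNcomparison}. Here we confine the perturbation to a
prescribed hereditary subalgebra and recover the target directly in
norm, using ping-pong projections in the manner of Powers and Avitzour
\cite{Powers,Avitzour}. No tracially small error is left over, and this
is why no comparison hypothesis is needed. Storage in off-diagonal
corners goes back to Olsen and Zame \cite{OZ}, and we decode by finite
frames as in \cite{ELN}. Normalizers are also used to save generators in
\cite{BCC}. Chains of \emph{commuting} unitaries were used to generate
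$\mathrm{II}_1$ factors in \cite{GKPT}.

Section~2 contains the comparison and storage lemmas. Section~3 proves
the perturbation estimate, which Section~4 applies to free products.
Section~5 treats a single free pair, and Section~6 proves the three
theorems. Section~7 proves Corollary~\ref{cor:groups} and records what
is left open.

\section{Notation and preliminaries}

Inclusions of unital algebras preserve the unit. A singly generated
algebra is one of the form $C^*(z)$, with no unit adjoined. For
$a\in A_+$ we write $\Her_A(a)=\overline{aAa}$, and $\precsim_B$ denotes
Cuntz subequivalence in $B$. The canonical trace of a reduced group
algebra is $\tau$. Integrals over $\T$ are taken for normalized Haar
measure, and $\ell(q)$ is the measure of the closed support of
$q\in C(\T)_+$. For mutually orthogonal projections $p_i$, we will often
use
\begin{equation}\label{eq:row}
 \Big\|\sum_ip_ia_i\Big\|,\ \Big\|\sum_ia_ip_i\Big\|
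 \leq\Big(\sum_i\|a_i\|^2\Big)^{1/2}.
\end{equation}
Since $C_r^*(\F_2)$ is simple \cite{Powers}, each of its nonzero
positive elements $a$ admits a finite family $(x_j)$ in $C_r^*(\F_2)$
with $\sum_jx_j^*ax_j=1$.

\subsection{Comparison along a free pair}

\begin{definition}
For unitaries $g,h\in B$, write $h\prec_Bg$ if for every nonzero
$r\in C(\T)_+$ there is $\delta>0$ such that $q(h)\precsim_Br(g)$ for
all $q\in C(\T)_+$ with $\ell(q)<\delta$.
\end{definition}

This relation is transitive and persists when $B$ is enlarged. For
$r,\delta,q$ as in the definition, there is an element $v$ with
\begin{equation}\label{eq:implement}
 v\in\overline{r(g)B},\qquad v^*v\,q(h)=q(h).
\end{equation}
Indeed, choose $q_1\in C(\T)_+$ equal to $1$ on the support of $q$, with
$\ell(q_1)<\delta$. By \cite[Proposition 2.4]{Rordam},
$2(q_1(h)-\frac12)_+=x^*r(g)x$ for some $x\in B$. Take $v=r(g)^{1/2}x$.

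\begin{lemma}\label{lem:comparison}
If $(g,h)$ is a free pair in $B$, then $h\prec_Bg$ and $g\prec_Bg$.
\end{lemma}

\begin{proof}
By symmetry and transitivity it suffices to prove the first relation,
and we may assume $B=C_r^*(\F_2)$. Let $\theta=\int r>0$, and choose a
trigonometric polynomial $r_0$ with $\|r-r_0\|<\theta/8$. Suppose
$\ell(q)<\delta\leq\frac12$, and let $e\in L(\F_2)$ be the spectral
projection of $h$ for the support of $q$. For $k\ne0$, the projections
$e$ and $g^keg^{-k}$ are free. The product of two free projections of
trace $s\leq\frac12$ has norm $2\sqrt{s(1-s)}$
\cite[Example 3.6.7]{VDN}, so $\|eg^ke\|\leq2\sqrt\delta$. Hence
\[
 \|e(r(g)-\theta)e\|
 \leq\frac\theta4+2\sqrt\delta\sum_{k\ne0}|\widehat{r_0}(k)|
 \leq\frac\theta2
\]
for small $\delta$. Then $q(h)r(g)q(h)\geq\frac\theta2q(h)^2$, which
gives $q(h)\precsim_Br(g)$.
\end{proof}

\subsection{Storage of rows}
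An element whose left support is small enough can be stored in a
prescribed hereditary subalgebra, whatever its right support.

\begin{lemma}\label{lem:storage}
Let $B\subseteq A$ be unital, let $(g_0,h_0)$ be a free pair in $B$, and
let $g\prec_Bg_0$. For every nonzero $r\in C(\T)_+$ there is $\delta>0$
with the following property. If $\ell(q)<\delta$ and
$w\in\overline{q(g)A}$, then $w\in C^*(B,y)$ for some self-adjoint
$y\in\Her_A(r(g_0))$.
\end{lemma}

\begin{proof}
Choose nonzero $r_0,r_1,\ldots\in C(\T)_+$ with disjoint supports
contained in $\{r>0\}$, and $x_1,\ldots,x_J\in C^*(g_0,h_0)$ with
$\sum_jx_j^*r_0(g_0)^2x_j=1$. By \eqref{eq:implement}, there is
$\delta>0$ such that, when $\ell(q)<\delta$, we can find
$v_j\in\overline{r_j(g_0)B}$ with $v_j^*v_jq(g)=q(g)$ for
$1\leq j\leq J$. Put
\[
 c=\sum_{j=1}^Jv_jwx_j^*r_0(g_0),\qquad y=c+c^*.
\]
Disjointness of the supports gives $v_j^*y=wx_j^*r_0(g_0)$. Therefore
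$w=\sum_jv_j^*y\,r_0(g_0)x_j$.
\end{proof}

\section{A perturbation estimate for long words}

All operators in this section act on a Hilbert space $H$.

\begin{lemma}\label{lem:product}
Let $d_1,\ldots,d_n$ be mutually orthogonal projections with sum $d$,
and let $0<\alpha\leq\frac12$. Suppose that $U_1,\ldots,U_n$ are
unitaries with
\[
 \|U_k-1\|\leq\frac{\alpha}{\sqrt n},\qquad
 \|(1-d_k)(U_k-1)(1-d_k)\|\leq\frac\alpha n.
\]
Then
\[
 \Big\|(1-d)\Big(U_1\cdots U_n-1-\sum_k(U_k-1)\Big)(1-d)\Big\|
 \leq5\alpha^2.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector with $d\xi=0$. Put
$\xi_k=U_{k+1}\cdots U_n\xi$, $M_k=(1-d_k)(U_k-1)(1-d_k)$, and
\[
 \beta_k=d_k(U_k-1)\xi_k,\qquad
 \gamma_k=(1-d_k)(U_k-1)\xi_k=M_k\xi_k+(1-d_k)(U_k-1)d_k\xi_k.
\]
Then $\xi_k=\xi+\sum_{l>k}(\beta_l+\gamma_l)$. Set
$S=(\sum_k\|d_k\xi_k\|^2)^{1/2}$ and $T=\sum_k\|\gamma_k\|$. The
Cauchy--Schwarz inequality gives $T\leq\alpha+\alpha S$. Since
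$d_k\xi_k=\sum_{l>k}d_k\gamma_l$,
\[
 S=\Big\|\sum_l(d_1+\cdots+d_{l-1})\gamma_l\Big\|\leq T.
\]
Thus $S\leq T\leq2\alpha$. The $\beta_l$ are orthogonal, so
$\|\xi_k-\xi\|\leq\alpha+T\leq3\alpha$. It follows that
\[
 \Big\|\sum_k(\gamma_k-M_k\xi)\Big\|\leq3\alpha^2+\alpha S\leq5\alpha^2.
\]
Finally, $(1-d)(\xi_0-\xi)=(1-d)\sum_k\gamma_k$ and
$(1-d)M_k\xi=(1-d)(U_k-1)\xi$.
\end{proof}

\begin{proposition}\label{prop:word}
Let $0<t\leq\frac18$, $n\geq t^{-2}$, and $0<\theta\leq1$. Let
$u,g_1,\ldots,g_{2n}$ be unitaries, $z$ a contraction, and $q$ a
positive contraction. Let $p_m^\pm$, $1\leq m\leq2n$, be mutually
orthogonal projections such that
\begin{enumerate}
\item $g_m(1-p_m^-)g_m^*=p_m^+$ for all $m$;
\item $pqp=\theta p$ for each of these projections $p$;
\item $pap'=0$ for any two different ones $p,p'$, whenever $a=z$ or
$a=u^iq^ju^l$ with $i,l\in\{-1,0,1\}$ and $j\in\{0,1\}$.
\end{enumerate}
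Define
\begin{equation}\label{eq:word}
\begin{gathered}
 L_k=(g_1ug_2)\cdots(g_{2k-3}ug_{2k-2})\,g_{2k-1}u,\qquad
 w=L_ng_{2n},\qquad z_k=L_k^*zw^*L_k,\\
 q'=u^*qu,\qquad
 \kappa=\frac tn\sum_{k=1}^n(q'z_kq-qz_k^*q'),\qquad
 W=(g_1ue^\kappa g_2)\cdots(g_{2n-1}ue^\kappa g_{2n}).
\end{gathered}
\end{equation}
Then $\kappa^*=-\kappa$, $\|\kappa\|\leq4t/\sqrt n$, and
\[
 \|(1-p_1^+)(W-t\theta^2z)(1-p_{2n}^-)\|\leq90t^2.
\]
\end{proposition}

\begin{proof}
\emph{(1) Projections along the word.}
Put $e_k=u^*p_{2k-1}^-u$ and $f_k=p_{2k}^+$. By hypotheses (2) and (3),
\begin{equation}\label{eq:ef}
 e_kq'e_k=\theta e_k,\qquad f_kqf_k=\theta f_k,\qquad
 ee'=eqe'=eq'e'=0
\end{equation}
for any two different members $e,e'$ of the family
$e_1,f_1,\ldots,e_n,f_n$. Let $E_k=L_k(1-e_k)L_k^*$ and
$F_k=L_kf_kL_k^*$. Clearly $F_k\leq E_k$. Since
$L_{k+1}=L_kg_{2k}g_{2k+1}u$,
\[
 E_{k+1}=L_kg_{2k}p_{2k+1}^+g_{2k}^*L_k^*
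 \leq L_kg_{2k}(1-p_{2k}^-)g_{2k}^*L_k^*=F_k.
\]
Consequently
\begin{equation}\label{eq:chain}
 p_1^+=E_1\geq F_1\geq E_2\geq\cdots\geq E_n\geq F_n=w(1-p_{2n}^-)w^*,
\end{equation}
and the projections $d_k=E_k-F_k=L_k(1-e_k-f_k)L_k^*$ are mutually
orthogonal.

\smallskip\noindent\emph{(2) Size of the perturbation.}
By \eqref{eq:chain} and $p_1^+zp_{2n}^-=0$,
\begin{equation}\label{eq:corner}
 (1-e_k)z_k(1-f_k)=L_k^*E_kzw^*(1-F_k)L_k=0.
\end{equation}
Thus $z_k=e_kz_k+(1-e_k)z_kf_k$. Now \eqref{eq:row} gives
$\|\sum_kz_k\|\leq2\sqrt n$, and so $\|\kappa\|\leq4t/\sqrt n$. The same
decomposition and \eqref{eq:ef} give
\begin{equation}\label{eq:diagonal}
 (e_k+f_k)q'z_jq(e_k+f_k)=0\qquad(j\ne k).
\end{equation}
Hence the compression of $\kappa$ by $e_k+f_k$ has norm at most $2t/n$.
Also $\|e^\kappa-1-\kappa\|\leq\frac12\|\kappa\|^2\leq8t^2/n$. Therefore
Lemma~\ref{lem:product} applies to $U_k=L_ke^\kappa L_k^*$ with
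$\alpha=4t$. Note that $W=U_1\cdots U_nw$.

\smallskip\noindent\emph{(3) The first-order term.}
Let $\xi,\eta$ be unit vectors with $p_{2n}^-\xi=0$ and $p_1^+\eta=0$.
By \eqref{eq:chain}, the vectors $w\xi$ and $\eta$ are orthogonal, both
are annihilated by every $d_k$, and
\[
 \xi_k:=L_k^*w\xi\in f_kH,\qquad \eta_k:=L_k^*\eta\in e_kH.
\]
Lemma~\ref{lem:product} and the bound on $e^\kappa-1-\kappa$ yield
\begin{equation}\label{eq:linear}
 \Big|\langle W\xi,\eta\rangle-\sum_k\langle\kappa\xi_k,\eta_k\rangle\Big|
 \leq80t^2+8t^2.
\end{equation}
By \eqref{eq:diagonal},
\[
 \langle\kappa\xi_k,\eta_k\rangle
 =\frac tn\big(\langle z_kq\xi_k,q'\eta_k\rangle
              -\langle q'\xi_k,z_kq\eta_k\rangle\big).
\]
The second inner product vanishes by \eqref{eq:corner}, because
$e_kq'\xi_k=0$ and $f_kq\eta_k=0$. For the first, \eqref{eq:ef} allows
us to write
\[
 q\xi_k=\theta\xi_k+\xi_k',\qquad q'\eta_k=\theta\eta_k+\eta_k',
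\]
where $\xi_k',\eta_k'$ lie in the unit ball of $(1-e_k-f_k)H$. Using
\eqref{eq:corner} once more,
\[
 \langle z_kq\xi_k,q'\eta_k\rangle
 =\theta^2\langle z\xi,\eta\rangle
  +\theta\langle zw^*L_k\xi_k',\eta\rangle
  +\theta\langle z\xi,L_k\eta_k'\rangle.
\]
Since $L_k\xi_k'$ and $L_k\eta_k'$ lie in $d_kH$, each of their sums
over $k$ has norm at most $\sqrt n$. Thus the sum in \eqref{eq:linear}
differs from $t\theta^2\langle z\xi,\eta\rangle$ by at most
$2t/\sqrt n\leq2t^2$.
\end{proof}

\section{Recovery of a reduced free product}

\begin{definition}\label{def:schottky}
Let $A\subseteq B(H)$ be unital, and let $q\in A$ be a positive
contraction. A \emph{Schottky sequence} for $(A,q)$ is a sequence of
unitaries $g_m\in A$ for which there are mutually orthogonal projections
$p_m^\pm\in B(H)$ and a number $0<\theta\leq1$ such that
\begin{enumerate}
\item $g_m(1-p_m^-)g_m^*=p_m^+$ for all $m$;
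\item $pqp=\theta p$ for each of these projections $p$;
\item for every $a\in A$ and $\varepsilon>0$ there is $M$ such that
$\|pap'\|<\varepsilon$ for any two different members $p,p'$ of
$(p_m^\pm)_{m\geq M}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
Let $A$ be separable, let $(g_m)$ be a Schottky sequence for $(A,q)$,
and let $u_0\in A$ be a unitary commuting with $q$. Let $\Omega$ be the
open unit ball of $\Her_A(q)_\sa$. Then
\[
 B_x:=C^*(u_0e^{ix},g_1,g_2,\ldots)=A
\]
for all $x$ in a dense $G_\delta$ subset of $\Omega$.
\end{proposition}

\begin{proof}
Fix a contraction $z\in A$ and $\varepsilon>0$. The set of $x\in\Omega$
with $\dist(z,B_x)<\varepsilon$ is open. By Baire's theorem it suffices
to show that it is dense. Choose $0<t\leq\frac18$ with
$100t/\theta^2<\varepsilon/2$.

We claim that, given a nonempty open $O\subseteq\Omega$ and an integer
$M$, there are a nonempty open $O'\subseteq O$, indices $m,m'>M$, and a
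word $W(x)$ in $u_0e^{ix},g_1,g_2,\ldots$ such that
\begin{equation}\label{eq:round}
 \|(1-p_m^+)(W(x)-t\theta^2z)(1-p_{m'}^-)\|<100t^2\qquad(x\in O').
\end{equation}
Fix $x\in O$ and put $u=u_0e^{ix}$. By continuity of the principal
logarithm, we can choose $n\geq t^{-2}$ such that
$-i\log(e^{ix}e^\kappa)\in O$ for every skew-adjoint
$\kappa\in\Her_A(q)$ of norm at most $5t/\sqrt n$. For each $j$, define
$\kappa_j$ and $W_j$ by \eqref{eq:word}, using the unitaries
$g_{j+1},\ldots,g_{j+2n}$. Since $u^*qu=e^{-ix}qe^{ix}\in\Her_A(q)$, we
have $\kappa_j\in\Her_A(q)$.

Regard these data as sequences in $j$, with $u,q,z$ constant. In a
faithful representation of $\ell^\infty(B(H))/c_0(B(H))$, they satisfy
the hypotheses of Proposition~\ref{prop:word} exactly. Hence, for some
$j\geq M$,
\[
 \|\kappa_j\|\leq\frac{5t}{\sqrt n},\qquad
 \|(1-p_{j+1}^+)(W_j-t\theta^2z)(1-p_{j+2n}^-)\|<100t^2.
\]
This is \eqref{eq:round} at the point $-i\log(e^{ix}e^{\kappa_j})$ of
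$O$. It persists on a neighborhood, which proves the claim.

Apply the claim $K$ times, each time inside the previous open set and
with $M$ larger than all previous indices. For $x$ in the last open set,
we obtain unitaries $V_1,\ldots,V_K\in B_x$ and two families $(P_i)$,
$(Q_i)$ of mutually orthogonal projections such that
$b_i=V_i-t\theta^2z$ satisfies $\|(1-P_i)b_i(1-Q_i)\|<100t^2$. Write
\[
 b_i=P_ib_i+(1-P_i)b_iQ_i+(1-P_i)b_i(1-Q_i).
\]
Since $\|b_i\|\leq2$, inequality \eqref{eq:row} gives
\[
 \Big\|\frac1{Kt\theta^2}\sum_{i=1}^KV_i-z\Big\|
 \leq\frac4{t\theta^2\sqrt K}+\frac{100t}{\theta^2}.
\]
This is less than $\varepsilon$ when $K$ is large.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\Lambda$ be a countable group, let $A=C_r^*(\Z*\Lambda)$, and let
$g\in A$ be the canonical generator of $\Z$. Let $\nu\in C^*(g)$ and
$\mu\in C_r^*(\Lambda)$ be unitaries with
\[
 \tau(\nu)=\tau(\nu^2)=\tau(\mu)=0.
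\]
For every nonzero positive contraction $q\in C^*(g)$ and every unitary
$u_0\in C^*(g)$, there is a self-adjoint $x\in\Her_A(q)$ with $\|x\|<1$
and $C^*(\nu,\mu,u_0e^{ix})=A$.
\end{corollary}

\begin{proof}
It is enough to find a Schottky sequence for $(A,q)$ in $C^*(\nu,\mu)$.
Let $H=\ell^2(\Z*\Lambda)$. Writing reduced words syllable by syllable
identifies $H\ominus\mathbb C\delta_e$ with the direct sum of the
alternating tensor products of $H_1=\ell^2(\Z\setminus\{e\})$ and
$H_2=\ell^2(\Lambda\setminus\{e\})$. The vectors $\xi_+=\nu\delta_e$ and
$\xi_-=\nu^*\delta_e$ are orthonormal in $H_1$, and
$\zeta=\mu\delta_e\in H_2$.

Let $p$ be the projection onto the span of the words which do not begin
with a syllable from $\Z$, including the empty word. Then
\begin{equation}\label{eq:p}
 \mu(1-p)\mu^*\leq p,\qquad pqp=\tau(q)p;
\end{equation}
the second formula holds because $pg^kp=0$ for $k\ne0$. For $j\geq1$,
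put $\omega_j=(\nu\mu)^{j^2}\nu^*$ and $P_j=\omega_jp\omega_j^*$, so
that
\[
 P_jH=(\xi_+\otimes\zeta)^{\otimes j^2}\otimes\xi_-\otimes pH.
\]
As $\nu^*P_j\nu\leq p$ and $\nu$ commutes with $q$, we have
$P_jqP_j=\tau(q)P_j$.

Let $K_l$ be the closed span of the elementary tensors whose $l$th
factor is $\xi_-$. The space $P_jH$ is contained in $K_{2j^2+1}$ and is
orthogonal to $K_l$ for $l\leq2j^2$. Let $s\in\Z*\Lambda$ have $R$
syllables. Left multiplication by $s$ preserves the last syllable of a
word with more than $R$ syllables, and changes the number of syllables
by at most $R$. Thus, for $l>R+1$, the operator $\lambda(s)$ maps $K_l$
into the closed span of the $K_{l'}$ with $|l'-l|\leq R$. It follows
that $P_{j'}\lambda(s)P_j=0$ for $j'>j>R$. Applying this to $s^{-1}$ and
taking adjoints, we obtain
\begin{equation}\label{eq:transverse}
 P_{j'}\lambda(s)P_j=0\qquad(j\ne j',\ j,j'>R).
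\end{equation}
In particular, the $P_j$ are mutually orthogonal. Set
\[
 g_m=\omega_{2m}\,\mu\,\omega_{2m+1}^*,\qquad
 p_m^-=P_{2m+1},\qquad p_m^+=g_m(1-p_m^-)g_m^*.
\]
By \eqref{eq:p}, $p_m^+\leq P_{2m}$. Conditions (1) and (2) of
Definition~\ref{def:schottky} hold with $\theta=\tau(q)>0$. Condition
(3) follows from \eqref{eq:transverse}, since the $\lambda(s)$ span a
dense subspace of $A$.
\end{proof}

\section{Recovery along a free pair}

Throughout this section, $(g_0,h_0)$ is a free pair in a unital
$C^*$-algebra $A$. We first generate this pair while leaving a
hereditary subalgebra vacant.

\begin{proposition}\label{prop:base}
There is a nonzero $r\in C(\T)_+$ such that $C^*(g_0,h_0,y)$ is singly
generated for every self-adjoint $y\in\Her_A(r(g_0))$.
\end{proposition}

\begin{proof}
Consider the probability measure on $[0,2\pi]$ which has mass $\frac16$
at each of $0,\frac{2\pi}3,\frac{4\pi}3$, with the remaining mass spread
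uniformly. Its quantile function $Q\colon[0,1]\to[0,2\pi]$ is continuous
and vanishes on $[0,\frac16]$. Put $f(e^{i\pi s})=Q(|s|)$ for
$\frac16\leq|s|\leq1$. Extend $f$ continuously over the remaining arc,
with values in $[-1,0]$, so that $f=-1$ on some open arc. Let $r$ be a
nonzero positive contraction supported in that open arc. The function
$\nu=e^{if_+}$ satisfies $\int\nu=\int\nu^2=0$.

Apply Corollary~\ref{cor:product} to $C^*(h_0,g_0)=C_r^*(\Z*\Z)$, with
the unitaries $\nu(h_0)$ and $\nu(g_0)$, with $q=r(h_0)$, and with
$u_0=e^{if(h_0)}$. We obtain a self-adjoint $x\in\Her_A(r(h_0))$ with
$\|x\|<1$ and
\[
 C^*(\nu(h_0),\nu(g_0),u_0e^{ix})=C^*(g_0,h_0).
\]
We may assume $\|y\|<1$. Put
\[
 a=f(h_0)+x,\qquad b=f(g_0)+y.
\]
Since $f(h_0)x=-x$, the two summands of $a$ commute, and $f(h_0)=-1$ on
the part of their joint spectrum where $x\ne0$. Hence
$e^{ia}=u_0e^{ix}$ and $a_+=f_+(h_0)$. Likewise $b_+=f_+(g_0)$. Thus
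$C^*(1,a,b)$ contains $g_0$ and $h_0$, and then also $y$. As $a+3$ is
positive and invertible, $a+3+ib$ generates $C^*(g_0,h_0,y)$.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $B\subseteq A$ be a $C^*$-subalgebra containing $g_0$ and $h_0$. Let
$(g,h)$ be a free pair in $A$ with $g\in B$ and $g\prec_Bg_0$. For every
nonzero $r\in C(\T)_+$, there is a self-adjoint $y\in\Her_A(r(g_0))$
with $h\in C^*(B,y)$.
\end{proposition}

\begin{proof}
Choose nonzero $r',r''\in C(\T)_+$ with disjoint closed supports in
$\{r>0\}$. Let $\delta$ satisfy Lemma~\ref{lem:storage} for both of
them, and fix a nonzero contraction $q\in C(\T)_+$ with
$\ell(q)<\delta$.

By Lemma~\ref{lem:comparison} and \eqref{eq:implement}, there are a
nonconstant $\psi\in C(\T)_+$ and $v\in\overline{q(g)A}$ with
$v^*v\,\psi(h)=\psi(h)$. Then
\[
 w=v\,\psi(h)^{1/2}\in\overline{q(g)A},\qquad w^*w=\psi(h).
\]

We now work in $C^*(g,h)=C_r^*(\F_2)$. For $K\geq1$, the elements $g^K$
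and $g^jhg^{-j}$, $0\leq j<K$, are a free basis of a subgroup
$\langle g^K\rangle*\Lambda$ of $\F_2$, where $\Lambda$ is generated by
the $K$ conjugates of $h$. The element
\[
 c=\sum_{j=0}^{K-1}g^j\psi(h)g^{-j}\in C_r^*(\Lambda)\cap C^*(g,w)
\]
has distribution $\sigma^{\boxplus K}$, where $\sigma$ is the
distribution of $\psi(h)$. Every atom of a free convolution
$\sigma_1\boxplus\sigma_2$ has mass
$\sigma_1(\{s_1\})+\sigma_2(\{s_2\})-1$ for some $s_1,s_2$
\cite[Theorem 7.4]{BV}. Since $\sigma$ is not a point mass, we can fix
$K$ so that $\sigma^{\boxplus K}$ has no atoms. Its distribution
function $\Phi$ is then continuous, and $\mu=\exp(2\pi i\Phi(c))$ has
trace zero.

Apply Corollary~\ref{cor:product} to $\langle g^K\rangle*\Lambda$ with
$\nu=g^K$ and $u_0=1$. It gives a self-adjoint $x\in\Her_A(q(g^K))$ such
that
\[
 h\in C^*(g^K,\mu,x)\subseteq C^*(g,w,x).
\]
The function $\zeta\mapsto q(\zeta^K)$ has support of measure $\ell(q)$.
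So Lemma~\ref{lem:storage} applies to both $w$ and $x$, and gives
self-adjoint $y'\in\Her_A(r'(g_0))$ and $y''\in\Her_A(r''(g_0))$ with
$w,x\in C^*(B,y',y'')$. Take $y=y'+y''$. Multiplication by continuous
functions of $g_0$ recovers its two summands.
\end{proof}

\section{Countable assembly and the proofs of the theorems}

\begin{proposition}\label{prop:assembly}
Let $S$ be a countable freely connected set of unitaries in a unital
$C^*$-algebra $A$, let $(g_0,h_0)$ be a free pair in $S$, and let
$a_1,a_2,\ldots\in A$. There are nonzero $q_k\in C(\T)_+$ and a singly
generated $C^*$-subalgebra $B\subseteq A$ which contains $S$ and every
$q_k(g_0)a_k$.
\end{proposition}

\begin{proof}
List $S$ as $g_0,h_0,s_1,s_2,\ldots$, with repetitions allowed, so that
each $s_k$ forms a free pair with an earlier term. Put
$B_k=C^*(g_0,h_0,s_1,\ldots,s_k)$ for $k\geq0$. By
Lemma~\ref{lem:comparison} and transitivity, each of the listed
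generators $g$ of $B_k$ satisfies $g\prec_{B_k}g_0$.

Let $r$ be given by Proposition~\ref{prop:base}. Choose nonzero
$r_k,r_k'\in C(\T)_+$, $k\geq1$, whose closed supports lie in pairwise
disjoint open arcs contained in $\{r>0\}$. Proposition~\ref{prop:edge}
and Lemma~\ref{lem:storage} give self-adjoint $y_k\in\Her_A(r_k(g_0))$
and $y_k'\in\Her_A(r_k'(g_0))$, and nonzero $q_k\in C(\T)_+$, with
\[
 s_k\in C^*(B_{k-1},y_k),\qquad q_k(g_0)a_k\in C^*(B_0,y_k').
\]
Rescale $y_k$ and $y_k'$ to have norm at most $2^{-k}$, and put
$y=\sum_k(y_k+y_k')$. The algebra $B=C^*(g_0,h_0,y)$ is singly generated
by Proposition~\ref{prop:base}. Each $y_k$ and $y_k'$ has the form
$\chi(g_0)y$ with $\chi\in C(\T)$, so it belongs to $B$. Hence $B$
contains every $q_k(g_0)a_k$ and, by induction, every $s_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By separability, a countable subset of the given set already generates
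the algebra. Adding countably many finite paths makes this subset freely
connected. Now apply Proposition~\ref{prop:assembly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=D\rtimes_r\Gamma$, with canonical unitaries $u_\gamma$ and
faithful conditional expectation $E\colon A\to D$.

If $(s,s')$ is a free pair in $\Gamma$ and $d\in D$ is unitary, then
$(u_s,du_{s'})$ is a free pair in $A$. Indeed, a nontrivial reduced word
in these two unitaries lies in $Du_\gamma$ for some $\gamma\ne e$, so it
is annihilated by $E$. Thus $E$ restricts to a faithful state on
$C^*(u_s,du_{s'})$ whose GNS representation is the regular
representation of $\F_2$.

Let $N_0\trianglelefteq N_1\trianglelefteq\cdots\trianglelefteq
N_l=\Gamma$, where $N_0$ is generated by a freely connected set $S_0$.
Fix a free pair $(s,s')$ in $S_0$ and a countable set $\mathcal U$ of
unitaries generating $D$. The set
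\[
 S=\{u_\gamma:\gamma\in S_0\}\cup\{du_{s'}:d\in\mathcal U\}
\]
is freely connected. Proposition~\ref{prop:assembly} gives a singly
generated $B\subseteq A$ and nonzero $q_\gamma\in C(\T)_+$ with
\begin{equation}\label{eq:stored}
 D\rtimes_rN_0\subseteq B,\qquad
 q_\gamma(u_s)u_\gamma\in B\quad(\gamma\in\Gamma).
\end{equation}

Suppose that $D\rtimes_rN_j\subseteq B$, and let $\gamma\in N_{j+1}$.
Choose finitely many $c_i\in C^*(u_s,u_{s'})$ with
$\sum_ic_i^*q_\gamma(u_s)c_i=1$. Since $\gamma$ normalizes $N_j$, each
$u_\gamma^*c_iu_\gamma$ is in $B$. The identity
\begin{equation}\label{eq:frame}
 \Big(\sum_ic_i^*q_\gamma(u_s)c_i\Big)u_\gamma
 =\sum_ic_i^*\,\big(q_\gamma(u_s)u_\gamma\big)\,(u_\gamma^*c_iu_\gamma)
\end{equation}
shows that $u_\gamma\in B$. By induction on $j$, we get $B=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take any free pair $(s,s')$ in $\Gamma$, and put $S_0=\{s,s'\}$ and
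$D=C(X)$. Subnormality was not used to obtain \eqref{eq:stored}, so
there is a singly generated $B$ with that property. Fix
$\gamma\in\Gamma$, and put $\theta=\int q_\gamma>0$. Choose a
trigonometric polynomial $q$, of degree $n$ say, with
$\|q-q_\gamma\|<\theta/4$.

By freeness, there are finitely many $c_i\in C(X)_+$ with
$\sum_ic_i^2=1$ and $c_iu_s^kc_i=0$ for $0<|k|\leq n$. The unital
completely positive map $a\mapsto\sum_ic_iac_i$ sends $q(u_s)$ to the
scalar $\int q$. Consequently $\sum_ic_iq_\gamma(u_s)c_i$ is within
$\theta/2$ of $\theta$, and is invertible in $B$. Since
$u_\gamma^*c_iu_\gamma\in C(X)\subseteq B$, identity \eqref{eq:frame}
gives $u_\gamma\in B$. Thus $B=C(X)\rtimes_r\Gamma$.
\end{proof}

\section{Freely connected sets in groups}

\begin{lemma}\label{lem:connected}
Let $\Sigma$ be a nonempty subset of a group $N$, invariant under
conjugation and under taking positive powers. Suppose that for all
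$s,t\in\Sigma$ there are $c\in\Sigma$ and $n\geq1$ such that $(s^n,c)$
and $(t^n,c)$ are free pairs. Then some normal subgroup of $N$ is
generated by a freely connected set. The same holds for every group
which surjects onto $N$.
\end{lemma}

\begin{proof}
Let $S$ consist of the elements of $\Sigma$ which form a free pair with
some element of $\Sigma$. This set is conjugation invariant and has at
least two elements. Let $s,t\in S$ have partners $s',t'\in\Sigma$, and
choose $c,n$ as in the statement. Then $s,s',s^n,c,t^n,t',t$ is a path
in $S$. For the last assertion, lifts of free pairs are free pairs, so
the hypothesis passes to the preimage of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $G$ be the quotient in the statement. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:connected}, it is enough to find a set $\Sigma$ as in the
lemma in some normal subgroup $N$ of $G$.

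\smallskip\noindent\emph{(1) Linear groups.}
We may assume $G\leq\mathrm{GL}_d(K)$ with $K$ countable and
algebraically closed. Choose a nonamenable finitely generated
$G_0\leq G$ whose Zariski closure has the largest possible dimension,
and let $\mathbf H$ be the identity component of this closure. For
$\gamma\in G$, the closure of $\langle G_0,\gamma\rangle$ has the same
identity component. Hence $N=G\cap\mathbf H$ is normal in $G$. The group
$N_0=G_0\cap\mathbf H$ is finitely generated and Zariski dense in
$\mathbf H$, which is connected and not solvable.

A linear map over a local field is \emph{proximal} if it has a unique
eigenvalue of largest absolute value, counted with multiplicity. It then
has an attracting line and an invariant complementary hyperplane, called
repelling. Call a map \emph{biproximal} if both it and its inverse are
proximal. We use two facts from the proof of the Tits alternative
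\cite[Sections 3 and 4]{Tits}.
\begin{itemize}
\item There are an absolutely irreducible rational representation $\rho$
of $\mathbf H$ of dimension at least two, a finitely generated subfield
of $K$ over which $\rho$ and $N_0$ are defined, an embedding of this
subfield in a local field $k$, and an element $c_0\in N_0$ with
$\rho(c_0)$ biproximal.
\item Let $a,b$ be biproximal over a local field. Suppose that the
attracting lines of $a^{\pm1}$ are not contained in the repelling
hyperplanes of $b^{\pm1}$, and conversely. Then $(a^n,b^n)$ is a free
pair for all large $n$.
\end{itemize}
Since $K$ is countable and $k$ is not, the embedding extends to
$K\to\overline k$. Any finitely many elements of $\rho(N)$ are then
defined over a finite extension of $k$. Let $\Sigma$ be the set of
$s\in N$ with $\rho(s)$ biproximal.

Given $s,t\in\Sigma$, ask that $\rho(\gamma c_0\gamma^{-1})$ be in the
position just described relative to both $\rho(s)$ and $\rho(t)$. This
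imposes finitely many Zariski open conditions on $\gamma\in\mathbf H$,
each nonempty by irreducibility. As $\mathbf H$ is connected, some
$\gamma\in N_0$ satisfies them all. For large $n$, the element
$c=\gamma c_0^n\gamma^{-1}$ is as required.

\smallskip\noindent\emph{(2) Hyperbolic spaces.}
Take $N=G$, and let $\Sigma$ be the set of loxodromic elements. Two of
them are independent if they have no common fixed point at infinity. In
that case their $n$th powers form a free pair for all large $n$
\cite[Section 8.2]{Gromov}. Let $a,b$ be independent. The two fixed
points of $a^jba^{-j}$ converge to the attracting point of $a$ and never
equal it. So, given $s,t\in\Sigma$, the element $a^jba^{-j}$ is
independent of both for large $j$. Take $c$ to be a high power of it.

\smallskip
For the last assertion of the corollary, it remains to consider an
amenable $\Gamma$. Let it act trivially on $S^2$. The crossed product
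then has the quotient $C(S^2)$, which is not singly generated because
$S^2$ does not embed in the plane.
\end{proof}

\begin{remark}\label{rem:comparison}
The algebras in Corollary~\ref{cor:groups} need not have strict
comparison, so they are not all covered by \cite{ELNcomparison}. This
follows from an Euler class argument of Villadsen's type
\cite{Villadsen}. Write $C_r^*(\Z^4\wr\F_2)=C(X)\rtimes_r\F_2$ with
$X=(\T^2\times\T^2)^{\F_2}$. Let $p$ be a projection over $C(X)$
representing the sum of two nontrivial line bundles, pulled back from
the two tori at the identity coordinate. Every tracial state takes the
value $2$ on $p$. If $1\precsim p$, there would be a finite Fourier sum
$v=\sum_{\gamma\in F}v_\gamma u_\gamma$, with columns
$v_\gamma=pv_\gamma$, such that
$E(v^*v)=\sum_\gamma u_\gamma^*v_\gamma^*v_\gamma u_\gamma$ is
invertible. This would give a nowhere vanishing section of
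$\bigoplus_{\gamma\in F}u_\gamma^*pu_\gamma$, whose Euler class is
nonzero.
\end{remark}

\begin{remark}
Our method needs a free subgroup. It therefore complements the theorem
of \cite{ELN} for amenable groups and does not contain it. We have not
proved Theorem~\ref{thm:main} for every group containing $\F_2$, and we
do not know whether its conclusion characterizes nonamenability among
all countable groups. The genericity in Proposition~\ref{prop:generic}
is relative to a fixed Schottky sequence; density of the single
generators in the crossed product is not proved here.
\end{remark}

\end{document}
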